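\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\vol}{\operatorname{vol}}

\title{Koba--Nielsen amplitudes from the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korepanov and Saito obtained the 4-point Veneziano amplitude from a solution
of the functional pentagon equation (FPE). We show that for every $N$ the same
mechanism gives the Koba--Nielsen $N$-point amplitude, with all Mandelstam
variables arbitrary. The FPE solution comes from the group $\PGL_{N-2}$. For
$N=5$ we give a second, elementary solution with one real quantum number per
line. We prove that one quantum number is not enough for $N\ge6$, and that no
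finite number is enough for all $N$. Finally, we show that among semisimple
groups $\PGL_{N-2}$ has the least possible dimension up to a factor
tending to~2.
\end{abstract}

\section{Introduction}

A dual amplitude can be assembled from 3-point amplitudes in either of two
channels:
\begin{equation}\label{dual}
\int A(k,l,s)A(s,m,n)\,d\mu(s)=\int A(k,m,t)A(t,l,n)\,d\mu(t).
\end{equation}
Korepanov and Saito~\cite{KS} proposed that this $s\leftrightarrow t$ duality
should come from a change of variables $t=f(s)$ which identifies the two
integrands and obeys the functional pentagon equation (FPE). They gave two
examples, based on the lengths and on the slopes of segments in a plane. The
second contains the Veneziano amplitude~\cite{V}. They asked how the
$N$-point amplitudes obtained in this way compare with the classical ones
\cite{BR,KN}, and suggested that larger groups should be tried.

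The classical amplitudes are the integrals of the Koba--Nielsen density
\begin{equation}\label{KN}
K_N(s)=\frac{dz_1\cdots dz_N}{\vol\PGL_2\,\prod_k|z_k-z_{k+1}|}\;
\prod_{k<n}|z_k-z_n|^{s_{kn}}
\end{equation}
over the space $M^+_{0,N}$ of points $z_1<\dots<z_N$ modulo M\"obius
transformations. Indices are taken modulo $N$, and
\begin{equation}\label{cons}
s_{kn}=s_{nk},\qquad s_{kk}=0,\qquad \textstyle\sum_n s_{kn}=0 .
\end{equation}
There are $N(N-3)/2$ free parameters. Changing the masses or the Regge
intercepts only shifts them. Can all of (\ref{KN}) be obtained from a 3-point
amplitude with finitely many quantum numbers? This is not obvious: every two
particles interact in (\ref{KN}), and its usual factorization needs infinitely
many oscillators (see \cite{FV}, and \cite{BC} for a recent treatment).

Later work went in other directions. Korepanov found analogs of (\ref{dual})
for the tetrahedron equation and in higher dimensions~\cite{K}. The FPE with
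variables on triangles has been related to factorizations of groups
\cite{KaS,BS,KR} and to incidence geometry~\cite{DS}; see \cite{Kas} for recent
constructions. Pentagon relations for the beta function are studied
in~\cite{Ka}. We know of no earlier FPE solution that gives (\ref{KN}) with
arbitrary parameters for any $N\ge5$.

We find such solutions for all $N$, and bound their size from below.
Section~\ref{s:fpe} fixes the setting. In section~\ref{s:five} we obtain the
five-point amplitude with a single quantum number per line.
Section~\ref{s:all} contains the main result, Theorem~\ref{t:all}, which gives
(\ref{KN}) for every $N$. In section~\ref{s:bound} we prove that at least
$(N-3)/2$ quantum numbers are needed. Section~\ref{s:disc} treats the size of
the group.

\section{Functional pentagon equation}\label{s:fpe}

As in \cite{KS}, we replace a planar tree diagram with $N$ legs by a
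triangulated polygon with corners $1,\dots,N$. An edge $ij$ (a side or a
diagonal) carries a \emph{label}, that is, a point of a manifold $E_{ij}$ of
quantum numbers. The admissible labels of a triangle form an immersed
submanifold $T_{ijk}$ of $E_{ij}\times E_{jk}\times E_{ik}$. In \cite{KS} it is
open. We also allow it to have positive codimension. Its equations are then
\emph{conservation laws}, and the 3-point amplitude contains their delta
functions.

For $i<j<k<n$, a \emph{flip} is a diffeomorphism between open sets of
labelings of the two triangulations of the quadrilateral $ijkn$ which keeps
the four outer labels. The FPE says that the two chains of flips joining two
triangulations of a pentagon give the same map.

We require three regularity conditions:
\begin{itemize}
\item[(a)] $T_{ijk}$ projects submersively to the labels of any two of its edges;
\item[(b)] any two of the four triangles of a quadrilateral, glued along their
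common edge, give local coordinates on its labelings;
\item[(c)] along the integration domain, the map from labelings of the $N$-gon
to the labels of its $N$ sides is a submersion.
\end{itemize}
Both examples of \cite{KS} satisfy these generically. Such conditions are
needed to exclude tautologies, like copying a point of $M^+_{0,N}$ onto every
diagonal.

An \emph{amplitude} consists of smooth positive densities $\omega_{ijk}$ on
$T_{ijk}$ and $\mu_{ij}$ on $E_{ij}$. Without conservation laws,
$\omega_{ijk}=A_{ijk}\,\mu_{ij}\mu_{jk}\mu_{ik}$, where $A$ is the function in
(\ref{dual}). By (a), the labelings of a triangulation form a manifold, with
the density
\begin{equation}\label{Omega}
\Omega=\prod_{\rm triangles}\omega\Big/\prod_{\rm diagonals}\mu .
\end{equation}
The amplitude is \emph{dual} if every flip preserves the density
(\ref{Omega}) of its quadrilateral. This is the pointwise form of (\ref{dual})
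used in \cite{KS}. It makes $\Omega$ independent of the triangulation.

Now fix the labels of the sides. By (c), the quotient
$\Omega/\prod_{\rm sides}\mu$ is a density on the manifold of remaining labels.
We call it the \emph{$N$-point integrand}.

A family of amplitudes \emph{realizes $K_N$} if, for all $s$ in an open set,
the $N$-point integrand on an open set $\F$ of this manifold equals $K_N(s)$ up
to a constant factor. Here $\F$ is identified with an open subset of
$M^+_{0,N}$. Only $\omega$ and $\mu$ may depend on $s$; the spaces, flips, side
labels and the identification may not. The Veneziano amplitude appears in
\cite{KS} in this way. In our constructions $\F$ will be all of $M^+_{0,N}$ and
$s$ will be arbitrary, so the integrals agree whenever they converge.

Our FPE solutions come from the following known scheme. It is the rigidity
argument of \cite{KS} and, in general form, the Hecke--Waldhausen construction
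of \cite{DK}. The connection between groups and relations among the six
distances of four points was studied in~\cite{M}.

Let a Lie group $G$ act transitively on spaces $X_j=G/H_j$. Put a point
$x_j\in X_j$ at each corner, and label the edge $ij$ by the orbit of
$(x_i,x_j)$. Suppose that $G$ acts freely on the pairs that occur. Two triples
with a common edge label can then be glued in exactly one way. So a labeling of
any triangulation is the same thing as an orbit of $(x_1,\dots,x_N)$. This
gives the FPE and (b). Condition (a) holds because $x_j$ and $x_k$ can be moved
independently with $x_i$ fixed.

If $G$ is unimodular and $X_j$ has an invariant density $\nu_j$, put
\begin{equation}\label{haar}
\mu_{ij}=\frac{\nu_i\nu_j}{\vol G},\qquad
\omega^0_{ijk}=\frac{\nu_i\nu_j\nu_k}{\vol G}.
\end{equation}
Attaching a triangle with new corner $k$ multiplies (\ref{Omega}) by $\nu_k$.
Hence $\Omega^0=\nu_1\cdots\nu_N/\vol G$ for every triangulation, and
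(\ref{haar}) is dual. It remains to choose the groups, the side labels and the
weights multiplying $\omega^0$.

\section{Geometric duality for distances between lines---the five-point
amplitude}\label{s:five}

Let $G=\PGL_2(\R)$, and let $x_j=(a_j,b_j)$ be a pair of distinct points of the
projective line. We suppose that the arcs from $a_j$ to $b_j$ follow one
another around the circle and have disjoint interiors. Put
\[
u_{ij}=\frac{(a_j-b_i)(b_j-a_i)}{(a_j-a_i)(b_j-b_i)}\in[0,1),\qquad
l_{ij}=\frac{u_{ij}}{1-u_{ij}}\in[0,\infty),
\]
and take $l_{ij}$ as the label. It equals $\sinh^2(d/2)$, where $d$ is the
distance between the hyperbolic lines with ends $x_i$ and $x_j$. Such distances
are familiar coordinates on Teichm\"uller spaces~\cite{UL}. The value
$l_{ij}=0$ means that two arcs touch. The group still acts freely on such a
pair, and the formulas for a triangle below are analytic across this value.

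Let $i,j,k$ be in cyclic order. Put $w_i(z)=(z-a_i)/(z-b_i)$, so that
$w_i(b_j)/w_i(a_j)=u_{ij}$, and define the \emph{corner factor}
\[
\kappa^i_{jk}=w_i(a_k)/w_i(b_j)\in(0,1].
\]
Write $\kappa=\kappa^i_{jk}$. After a rescaling of $w_i$, the points
$a_j,b_j,a_k,b_k$ have coordinates $1/u_{ij},\,1,\,\kappa,\,\kappa u_{ik}$.
Computing their cross-ratio, we get
\begin{equation}\label{third}
l_{jk}=\frac{1-\kappa}{\kappa}
\Big[(1+l_{ij})(1+l_{ik})-\kappa\,l_{ij}l_{ik}\Big].
\end{equation}
The right side decreases from $\infty$ to $0$ as $\kappa$ runs over $(0,1]$.
So any three nonnegative labels determine exactly one triangle, and there are
no conservation laws. Solving (\ref{third}) gives
\begin{equation}\label{kappa}
\kappa^i_{jk}=\frac{2(1+l_{ij})(1+l_{ik})}
{1+l_{ij}+l_{ik}+l_{jk}+2l_{ij}l_{ik}+R_{ijk}},
\qquad
\kappa\,\frac{\partial l_{jk}}{\partial\kappa}=-R_{ijk},
\end{equation}
where
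\[
R_{ijk}=\sqrt{(1+l_{ij}+l_{ik}+l_{jk})^2+4\,l_{ij}l_{ik}l_{jk}} .
\]

In a quadrilateral, say $1234$, the definition of the corner factor gives
\begin{equation}\label{add}
\kappa^1_{24}=u_{13}\,\kappa^1_{23}\,\kappa^1_{34},
\end{equation}
and likewise at the other corners. Formulas (\ref{third})--(\ref{add}) express
$l_{24}$ through the other five labels. This is the flip.

Next we need a Jacobian. The invariant density on pairs is
$\nu=da\,db/(a-b)^2$. With $x_i,x_j$ fixed and
$(a_k,b_k)=(\kappa,\kappa u_{ik})$, it becomes
\[
\nu_k=\frac{d\kappa}{\kappa}\,\frac{du_{ik}}{(1-u_{ik})^2}
=\frac{dl_{ik}\,dl_{jk}}{R_{ijk}} .
\]
Fix $x_1,x_2$ and compute $\nu_3\nu_4$ twice, first from the triangles
$123$, $134$ and then from $124$, $234$. With the outer labels held fixed, we
obtain
\begin{equation}\label{jac}
\frac{|dl_{13}|}{R_{123}R_{134}}=\frac{|dl_{24}|}{R_{124}R_{234}} .
\end{equation}

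Choose any real numbers $\gamma_1,\dots,\gamma_N$, and put
\begin{equation}\label{A}
A_{ijk}=\frac{(\kappa^i_{jk})^{\gamma_i}(\kappa^j_{ki})^{\gamma_j}
(\kappa^k_{ij})^{\gamma_k}}{R_{ijk}},\qquad
\mu_{ik}=u_{ik}^{\gamma_i+\gamma_k}\,dl_{ik}
\end{equation}
on triangles and diagonals. On the sides of the $N$-gon take $\mu=dl$.

\begin{theorem}\label{t:five}
The amplitude {\rm(\ref{A})} is dual. With all side labels equal to zero, it
realizes $K_4$ and $K_5$.
\end{theorem}

\begin{proof}
By (\ref{add}), both $A_{123}A_{134}\,\mu_{13}$ and $A_{124}A_{234}\,\mu_{24}$
are equal to
\[
(\kappa^1_{24})^{\gamma_1}(\kappa^2_{31})^{\gamma_2}
(\kappa^3_{42})^{\gamma_3}(\kappa^4_{13})^{\gamma_4}
\]
times the corresponding side of (\ref{jac}). This proves duality. Condition (c)
holds because all labels of a triangulation are independent.

Let the side labels vanish, and write $x=u_{13}$, $y=u_{14}$. In the triangle
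$123$ we have $R=1/(1-x)$, and the corner factors are $1$, $1-x$, $1$. So
$A_{123}=(1-x)^{\gamma_2+1}$. For $N=4$ the integrand is therefore
$x^{\gamma_1+\gamma_3}(1-x)^{\gamma_2+\gamma_4}dx$, which is Veneziano's.

For $N=5$ use the diagonals $13$ and $14$. Then
$A_{145}=(1-y)^{\gamma_5+1}$, and in the middle triangle
\[
R_{134}=\frac{1-xy}{(1-x)(1-y)},\quad \kappa^1_{34}=1,\quad
\kappa^3_{41}=\frac{1-y}{1-xy},\quad \kappa^4_{13}=\frac{1-x}{1-xy}.
\]
The integrand on the square $0<x,y<1$ is
\[
x^{\gamma_1+\gamma_3}\,y^{\gamma_1+\gamma_4}\,(1-x)^{\gamma_2+\gamma_4}\,
(1-y)^{\gamma_3+\gamma_5}\,(1-xy)^{-\gamma_3-\gamma_4-1}\,dx\,dy .
\]
This is (\ref{KN}) in the coordinates $z=(0,xy,y,1,\infty)$, that is, the
Bardakci--Ruegg--Virasoro integrand~\cite{BR}. Its five exponents are
arbitrary: the first, second and fifth determine $\gamma_1,\gamma_3,\gamma_4$,
and the other two determine $\gamma_2,\gamma_5$.
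\end{proof}

\section{Geometric duality for projective frames---all Koba--Nielsen
amplitudes}\label{s:all}

A pair of points on a projective line is a pair of independent lines in $\R^2$.
Let us raise the dimension. Put
\[
m=N-2,\qquad G=\PGL_m(\R),
\]
and let $x_j$ be a \emph{frame}: an ordered set of $m$ independent lines in
$\R^m$. We represent it by a matrix $V_j$ whose columns span these lines. The
label of the edge $ij$ is the matrix
\[
g_{ij}=V_i^{-1}V_j
\]
up to rescalings of its rows and columns.

To get coordinates, regard the entries of an $m\times m$ matrix as the edges of
the complete bipartite graph on its rows and columns. Choose a spanning tree of
this graph. A matrix whose tree entries are nonzero has a unique rescaling in
which they all equal $1$. The other $(m-1)^2$ entries are coordinates on the
labels. Since the tree is connected, a transformation which is diagonal in both
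frames is a scalar. So $G$ acts freely on such pairs, and
section~\ref{s:fpe} applies. The flip consists in multiplying and rescaling
matrices, so it is rational. The tree only selects a chart, and we may use
different trees for different edges.

\subsection*{The 3-point amplitude}

Let $\sigma(w)=|\sum_b(-1)^bw^b\,dw^1\cdots\widehat{dw^b}\cdots dw^m|$. The
invariant density on frames with columns $w_1,\dots,w_m$ is
\[
\nu=\frac{\sigma(w_1)\cdots\sigma(w_m)}{|\det(w_1,\dots,w_m)|^m}.
\]
Choose numbers $\gamma_{j,a}$, $1\le a\le m$, such that $\sum_a\gamma_{j,a}$
does not depend on $j$. For a diagonal matrix $t$ put
$\chi_j(t)=\prod_a|t_a|^{\gamma_{j,a}}$.

Direct each edge of the polygon; the sides are directed from $j$ to $j+1$. For
an edge from $i$ to $j$, there is a unique monomial
\[
B_{ij}=\prod_{(a,b)\in\rm tree}|(g_{ij})_{ab}|^{\,n_{ab}}
\quad\text{with}\quad
\sum_b n_{ab}=\gamma_{i,a},\quad \sum_a n_{ab}=\gamma_{j,b}.
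\]
Indeed, the exponents are found by removing the leaves of the tree one at a
time, and the only compatibility condition is
$\sum_a\gamma_{i,a}=\sum_b\gamma_{j,b}$. Put $B_{ji}=1/B_{ij}$.

Under $V_j\mapsto V_jt_j$, the function $B_{ij}$ is multiplied by
$\chi_j(t_j)/\chi_i(t_i)$. Hence $B_{ij}B_{jk}B_{ki}$ is a function on
$T_{ijk}$. Our amplitude is
\begin{equation}\label{vertex}
\omega_{ijk}=B_{ij}B_{jk}B_{ki}\;\omega^0_{ijk}\qquad(i<j<k),
\end{equation}
with $\omega^0$ and $\mu$ from (\ref{haar}). Each diagonal enters two triangles
with opposite directions, so in any triangulation
\begin{equation}\label{tele}
\Omega=B_{12}B_{23}\cdots B_{N1}\;\frac{\nu_1\cdots\nu_N}{\vol G}.
\end{equation}
The same holds for each quadrilateral. Thus (\ref{vertex}) is dual, for
arbitrary values of the outer labels.

\subsection*{The external labels}

On the sides, use the tree consisting of the last column and the entries
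$(a+1,a)$. Let $\varepsilon$ be the label at which all other entries vanish:
\begin{equation}\label{comp}
g_{j,j+1}=\begin{pmatrix}
0&\cdots&0&c_{j,1}\\ 1& & &c_{j,2}\\ &\ddots& &\vdots\\ & &1&c_{j,m}
\end{pmatrix},\qquad c_{j,a}\ne0 .
\end{equation}
All these matrices are rescalings of one another. Give every side the label
$\varepsilon$. Then the first $m-1$ lines of $x_{j+1}$ are the last $m-1$ lines
of $x_j$. So there are vectors $v_1,\dots,v_N$, indexed modulo $N$, with
\[
V_j=(v_j,\dots,v_{j+m-1}),\qquad
v_{j+m}=\sum_{a=1}^m c_{j,a}\,v_{j+a-1}.
\]
Since $N=m+2$, the conditions $c_{j,a}\neq0$ say that any $m$ of the $v_k$ are
independent.

For a diagonal $ij$, a column of $g_{ij}$ has one nonzero entry, in a fixed
row, if its line belongs to both frames. Otherwise all its entries are nonzero,
and at least one column is of this kind. We can therefore choose for each
diagonal a tree whose entries vanish for no such configuration.

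We now use the classical Gale transform; for its connection with periodic
recurrences like ours, see \cite{MOST}. The linear relations among the $v_k$
form a plane. After rescaling the $v_k$, it is spanned by
\[
\sum_k v_k=0,\qquad \sum_k z_kv_k=0,
\]
where the $z_k$ are distinct and defined up to a M\"obius transformation. This
identifies the labelings with the configurations of $N$ distinct points on the
real projective line. The integration domain $\F$ is the component
$M^+_{0,N}$. The relation $\sum_k(z_k-z_{j-1})v_k=0$ gives
\begin{equation}\label{c}
c_{j,a}=-\,\frac{z_{j+a-1}-z_{j-1}}{z_{j-2}-z_{j-1}} .
\end{equation}

\begin{theorem}\label{t:all}
Let $N\ge4$, and let $s$ satisfy {\rm(\ref{cons})}. Put
\begin{equation}\label{gamma}
\gamma_{j,a}=a+\frac12\sum_{k=j-1}^{j+a-2}s_{k,\,j+a-1}.
\end{equation}
Then, with all side labels equal to $\varepsilon$, the $N$-point integrand of
the dual amplitude {\rm(\ref{vertex})} equals $K_N(s)$ on $M^+_{0,N}$, in every
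triangulation, up to a positive factor independent of $s$. Near $\F$ the FPE
solution satisfies {\rm(a)--(c)}, and each $T_{ijk}$ is immersed in the product
of its three label spaces with codimension $(m-1)(m-2)$.
\end{theorem}

\begin{proof}
\emph{The weights.} The sum $\sum_a\gamma_{j,a}$ is $m(m+1)/2$ plus half the
sum of $s_{kn}$ over all unordered pairs not containing $j-2$. The latter sum
is zero by (\ref{cons}), so (\ref{gamma}) is admissible.

In $B_{j,j+1}$, the entry $(a+1,a)$ is the only tree entry in its column, so
its exponent is $\gamma_{j+1,a}$. Row $a$ then shows that $|c_{j,a}|$ has
exponent $\gamma_{j,a}-\gamma_{j+1,a-1}$, where $\gamma_{j+1,0}=0$. By
(\ref{gamma}),
\begin{equation}\label{B}
B_{j,j+1}=\prod_{a=1}^m|c_{j,a}|^{\,1+\frac12s_{j-1,\,j+a-1}} .
\end{equation}

\emph{The measure.} The coordinates of the label of the side $j,j+1$ are
\[
y_{ba}=\frac{g_{ba}\,g_{a+1,m}}{g_{a+1,a}\,g_{bm}},\qquad a<m,\quad b\ne a+1,
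\]
where $g=g_{j,j+1}$. At $y=0$ the density $\mu_{j,j+1}$ is a constant times
$dy$. We must therefore divide $\nu_1\cdots\nu_N$ by all the $dy$.

Let $w_{j,a}$ be the $a$th column of $V_j$. For fixed $a$, the functions
$y_{ba}$ vanish whenever $w_{j+1,a}$ is parallel to $w_{j,a+1}$. At $y=0$ their
differentials thus involve only these two lines. Replace the line of
$w_{j+1,a}$ by the variables $y_{ba}$, for all $j$ and all $a<m$. Ordered by
decreasing $a$, this substitution has a block triangular Jacobian.

To find a diagonal block, write $w_{j+1,a}$ in the basis $V_j$ with
$g_{a+1,a}=1$. Then
\[
\sigma(w_{j+1,a})=|\det V_j|\prod_{b\ne a+1}dg_{ba}
=|\det V_j|\prod_{b\ne a+1}\Big|\frac{c_{j,b}}{c_{j,a+1}}\Big|\,dy_{ba}.
\]
The blocks are invertible, which proves (c). The product of these factors over
$a=1,\dots,m-1$ is
\[
|\det V_j|^{m-1}\,|c_{j,1}|^m\Big/\prod_b|c_{j,b}| .
\]
By (\ref{comp}), $|c_{j,1}|=|\det V_{j+1}/\det V_j|$, so
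$\prod_j|c_{j,1}|=1$. The variables left over are the last columns of the
frames, that is, the $v_k$. Including the factor $|\det V_j|^{-m}$ from
$\nu_j$, we find that $\Omega^0/\prod_{\rm sides}\mu$ is a constant times
\begin{equation}\label{meas}
\frac{\Theta}{\prod_{j,a}|c_{j,a}|},\qquad
\Theta=\frac{\sigma(v_1)\cdots\sigma(v_N)}{\vol G\;\prod_j|\det V_j|}.
\end{equation}

The density $\Theta$ is standard. It is the quotient, by rescalings of the
$v_k$, of a density on the Grassmannian of $m$-planes in $\R^N$. In the chart
$(v_1,\dots,v_N)=({\bf 1}\,|\,C)$, that density is $dC$ divided by the absolute
values of the $N$ cyclically consecutive minors. The plane of relations is
spanned by the rows of $(-C^{T}\,|\,{\bf 1})$. Its minors equal the
complementary minors of $({\bf 1}\,|\,C)$ up to sign, and the complement of $m$
consecutive indices is a consecutive pair. So the density is given by the same
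formula on the Grassmannian of 2-planes. Dividing by rescalings there, we get
\[
\Theta=\mathrm{const}\cdot
\frac{dz_1\cdots dz_N}{\vol\PGL_2\,\prod_k|z_k-z_{k+1}|}.
\]

\emph{The integrand.} By (\ref{tele}), (\ref{B}) and (\ref{meas}), the
$N$-point integrand is a constant times
$\Theta\prod_{j,a}|c_{j,a}|^{s_{j-1,j+a-1}/2}$. Put $k=j-1$. As $a$ runs from
$1$ to $m$, the index $n=j+a-1$ takes all values except $k$ and $k-1$. By
(\ref{c}) and (\ref{cons}), the product over $a$ is
\[
\prod_{n\ne k,\,k-1}\Big|\frac{z_n-z_k}{z_{k-1}-z_k}\Big|^{s_{kn}/2}
=\prod_{n\ne k}|z_n-z_k|^{s_{kn}/2}.
\]
The product over $k$ now gives (\ref{KN}).

\emph{The triangles.} Conditions (a) and (b) were checked in
section~\ref{s:fpe}. At a point of $\F$, suppose that an infinitesimal motion
of $x_i,x_j,x_k$ preserves their three labels. On each of the three pairs it
agrees with the action of some element of the Lie algebra of $G$. Apply that
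element to all frames on the arc of the polygon between the two corners. We get
a motion of all $N$ frames which preserves the side labels, and so comes from a
motion of the $N$ lines $\R v_k$.

Since $N\ge4$, one of the arcs contains three consecutive corners. Their frames
contain all $m+2=N$ lines. Hence the whole motion is given by one element of
the Lie algebra, and it is zero in $T_{ijk}$. This proves the immersion.
Finally, $\dim T_{ijk}=3(m^2-m)-(m^2-1)$, which is less than $3(m-1)^2$ by
$(m-1)(m-2)$.
\end{proof}

The proof also works over $\mathbb C$, with absolute values and densities
replaced by their squared moduli. The integration domain is then the whole
space of configurations of $N$ points on the sphere, and one obtains the
$N$-point Shapiro--Virasoro amplitudes of the closed string.

\section{How many quantum numbers are needed}\label{s:bound}

The labels of section~\ref{s:all} are large enough to record the positions of
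all the points $z_k$. We now show that some triangle must always record them.
The reason is a property of cross-ratios.

\begin{lemma}
Let $v,w$ be nonzero tangent vectors at a point of $M^+_{0,N}$. Then some
cross-ratio $\rho$ of four of the points has $d\rho(v)\ne0$ and
$d\rho(w)\ne0$.
\end{lemma}

\begin{proof}
A tangent vector is a list of velocities of the $z_k$, modulo the values of
polynomials of degree at most two. Call a set of four points \emph{good} for
$v$ if their velocities are not the values of such a polynomial. This means
exactly that $d\rho(v)\neq0$ for their cross-ratio. Since $v\neq0$, a good set
exists.

If a set of five points contains a good set, then at most one of its
four-point subsets is not good. Indeed, two such subsets would share three
points, so one polynomial would fit all five velocities.

Choose $S$ good for $v$ and $S'$ good for $w$, with $S\cap S'$ as large as
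possible. Suppose $|S\setminus S'|\ge2$. Add to $S$ a point of $S'\setminus S$.
At least one of the ways of removing a point of $S\setminus S'$ leaves a good
set, contradicting maximality. Suppose $|S\setminus S'|=1$. Then at least three
of the five four-point subsets of $S\cup S'$ are good for both vectors, again a
contradiction. So $S=S'$.
\end{proof}

\begin{theorem}\label{t:bound}
Suppose that a family of amplitudes realizes $K_N$. Then, in any triangulation
and at every point of an open dense subset of $\F$, there is a triangle $t$ for
which $\F\to T_t$ is an immersion. If all label spaces have dimension at most
$r$, then
\[
r\ge (N-3)/2 .
\]
In particular, one quantum number per line realizes $K_N$, $N\ge4$, if and only
if $N\le5$.
\end{theorem}

\begin{proof}
The logarithm of the ratio of two $N$-point integrands is a sum of functions of
single triangles. The functions $\log(K_N(s)/K_N(s_0))$, with $s$ in an open
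set, span a space containing $\log|\rho|$ for each cross-ratio $\rho$. So each
$\log|\rho|$ is a sum of functions of single triangles.

Work at a point near which the projections of $\F$ to the labels of any set of
triangles have constant rank. Such points form an open dense set. A diagonal
cuts the polygon into two parts. We claim that the projection to at least one
part, with the diagonal included, is an immersion.

Otherwise there are two curves through the point, with nonzero velocities $v$
and $w$, each of which leaves one part unchanged. Both keep the label of the
diagonal. Take the moving part from the first curve at time $x$, and the moving
part from the second at time $y$. This gives a two-parameter family in $\F$, on
which every sum over triangles has the form $\alpha(x)+\beta(y)$.

Both $\rho$ and $1-\rho$ are cross-ratios. Hence
$\partial_x\partial_y\log|\rho|=\partial_x\partial_y\log|1-\rho|=0$, that is,
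\[
\rho_{xy}=\frac{\rho_x\rho_y}{\rho}=-\frac{\rho_x\rho_y}{1-\rho}.
\]
So $\rho_x\rho_y=0$ for every cross-ratio. This contradicts the lemma, and the
claim follows.

Direct each edge of the dual tree toward a part for which the projection is an
immersion. A directed tree has a sink; let $t$ be the corresponding triangle.
Take a curve in $\F$ along which the labels of $t$ are constant. The rest of
the polygon consists of at most three pieces, attached along the edges of $t$.
Freeze all pieces but one. The result is again a curve in $\F$, and it is
constant on the part containing $t$ across the attaching edge. By the choice of
$t$, its velocity is zero. This holds for each piece, so the original curve has
zero velocity. By the constant rank assumption, $\F\to T_t$ is an immersion.

Now take the triangulation whose diagonals all start at the corner~1. Each
triangle has at most two diagonals among its edges, so $N-3\le2r$. The last
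assertion follows from this and Theorem~\ref{t:five}.
\end{proof}

Thus neither example of \cite{KS} realizes $K_N$ for $N\ge6$, and no choice of
label spaces of bounded dimension does so for all $N$. The conservation laws of
section~\ref{s:all} also have an explanation. Without them, labels of dimension
$r$ give $\dim\F=r(N-3)$. This forces $r=1$, and hence $N\le5$.

\section{Discussion: the size of the group}\label{s:disc}

For solutions that come from semisimple groups, duality imposes a stronger
restriction.

\begin{theorem}\label{t:group}
Consider the FPE solution of section~\ref{s:fpe} for a semisimple group $G$ and
any spaces $X_j=G/H_j$, and assume {\rm(c)}. If a family of dual amplitudes
realizes $K_N$, $N\ge4$, then
\[
\dim G\ge (N-2)(N-3)/2 .
\]
\end{theorem}

\begin{proof}
We work with germs at a configuration $(x_1^0,\dots,x_N^0)$ in $\F$. Let $\g$
be the Lie algebra of $G$, acting by vector fields, and let $\h_j$ be the
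stabilizer of $x_j^0$.

Compare two dual amplitudes, and put
\[
\varphi_{ijk}=\log(\omega'_{ijk}/\omega_{ijk})-\log(\mu'_{ik}/\mu_{ik}),
\qquad i<j<k .
\]
These are $G$-invariant functions of $x_i,x_j,x_k$. Duality says that
$\varphi_{ijk}+\varphi_{ikn}=\varphi_{ijn}+\varphi_{jkn}$. In other words,
$\delta\varphi=0$ for the simplicial coboundary $\delta$. On $\F$, the logarithm
of the ratio of the integrands is $\Phi=\sum_t\varphi_t$ plus a constant.

Without the invariance condition, $\delta$ is exact on functions attached to
edges and to triangles. To see this, write a function of $(x_j)_{j\in I}$ as a
sum over $S\subset I$ of terms which depend only on $(x_j)_{j\in S}$ and vanish
when one of these arguments equals $x_j^0$. This decomposition is unique and
commutes with $\delta$. For fixed $S$, the terms form the augmented cochain
complex of the simplex on the corners outside $S$. That complex is exact,
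because $|S|\le3<N$.

Hence $\varphi=\delta b$ for some functions $b_{ij}(x_i,x_j)$. For $\xi\in\g$
we have $\delta(\xi b)=0$, so
\[
\xi b_{ij}=p_j(\xi)-p_i(\xi),
\]
where $p_j(\xi)$ is a function on $X_j$, linear in $\xi$. It follows that
\[
c(\xi,\eta)=\xi p_j(\eta)-\eta p_j(\xi)-p_j([\xi,\eta])
\]
does not depend on $j$, and is therefore constant. It is a 2-cocycle on $\g$.
By Whitehead's lemma, $H^2(\g,\R)=0$. So we can add one linear form on $\g$ to
all the $p_j$ and make $c=0$.

To the data $(\varphi,b,p)$ with $c=0$, assign the linear forms
$\eta\mapsto p_j(\eta)(x_j^0)$ on the $\h_j$. Suppose that they all vanish. The
vector fields $\xi+p_j(\xi)\partial_\tau$ define an action of $\g$ on
$X_j\times\R$, and the stabilizer of $(x_j^0,0)$ is $\h_j$. The orbit of this
point is thus the graph of a function $q_j$ with $\xi q_j=p_j(\xi)$. Then
$b'=b-\delta q$ is invariant, so $b'_{ij}$ is a function of the label of $ij$.
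Consequently
\[
\Phi=b'_{12}+\dots+b'_{N-1,N}-b'_{1N}
\]
is constant on $\F$.

This shows that the functions $\Phi$ on $\F$, modulo constants, span a space of
dimension at most $\sum_j\dim\h_j$. The functions
$\sum s_{kn}\log|z_k-z_n|$ form a space of dimension $N(N-3)/2$ modulo
constants. So $\sum_j\dim\h_j\ge N(N-3)/2$.

On the other hand, $\dim E_{ij}=\dim\g-\dim\h_i-\dim\h_j$. By (c),
\[
N-3=\dim\F=\sum_j\dim X_j-\dim\g-\sum_j\dim E_{j,j+1}
=\sum_j\dim\h_j-\dim\g .
\]
Therefore $\dim\g\ge N(N-3)/2-(N-3)$, as claimed.
\end{proof}

For $N=5$ the bound is $3$, and section~\ref{s:five} attains it. In general,
$\dim\PGL_{N-2}=(N-1)(N-3)$ exceeds the bound by the factor $2(N-1)/(N-2)$. We
do not know whether the bound is attained for any $N\ge6$.

Theorems~\ref{t:bound} and~\ref{t:group} concern integrands. They do not
exclude representations in which extra variables are integrated out, or in
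which the flips or side labels depend on the momenta. In the setting considered
here, however, the suggestion of \cite{KS} is confirmed in a precise form. Each
Koba--Nielsen amplitude comes from a finite-dimensional group, while one FPE
solution giving all of them would need infinitely many quantum numbers.

\end{document}
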